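\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\conc}{conc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Err}{Err}
\DeclareMathOperator{\Lip}{Lip}

\title{The order of convergence of dimensional splitting\\ for scalar conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dimensional splitting with time step $h$ is known to approximate $BV$ solutions of a scalar conservation law with an $L^1$ error $O(\sqrt h)$. We prove that this estimate is sharp. The lower bound holds for every Lipschitz flux with at least two non-affine components and for every splitting method, whatever its formal order and the signs of its coefficients. Up to a logarithm, the order $1/2$ is attained by a single initial datum, which for Burgers' equation can be taken Lipschitz. In the last part we prove that every splitting method converges with first order to piecewise Lipschitz solutions whose shocks are of class $C^2$ and strictly admissible.
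\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Let $d\ge2$, let $I\subset\R$ be a compact interval and let $F=(f_1,\dots,f_d):I\to\R^d$ be Lipschitz. We study the Cauchy problem
\begin{equation}\label{eq:law}
\partial_tu+\sum_{j=1}^d\partial_{x_j}f_j(u)=0\quad\text{in }(0,\infty)\times\R^d,\qquad u(0,\cdot)=u_0,
\end{equation}
where $u_0$ takes values in $I$. Solutions are always entropy solutions in the sense of Kru\v zkov \cite{Kr}, and $S_tu_0$ denotes the solution at time $t$.

One of the oldest ways of computing $S_tu_0$ is dimensional splitting. For $s\ge0$ let $S^j_s$ be the solution operator at time $s$ of the one dimensional equation $\partial_tu+\partial_{x_j}f_j(u)=0$. For $s<0$ let it be the solution operator at time $|s|$ of $\partial_tu-\partial_{x_j}f_j(u)=0$. We call $S^j_s$ a \emph{sweep}. A \emph{splitting method} is a product of sweeps
\begin{equation}\label{eq:method}
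\Psi_h=S^{j_r}_{c_rh}\cdots S^{j_1}_{c_1h},\qquad c_i\in\R,\qquad\sum_{i:\,j_i=j}c_i=1\quad\text{for }j=1,\dots,d,
\end{equation}
and $\Psi_h^nu_0$ is used in place of $S_{nh}u_0$. For $d=2$ the standard examples are the Godunov splitting $S^1_hS^2_h$ and the Strang splitting $S^1_{h/2}S^2_hS^1_{h/2}$ \cite{St}. Compositions of higher formal order, which have negative coefficients, are also of the form \eqref{eq:method}.

Crandall and Majda \cite{CM} proved in 1980 that the Godunov and Strang splittings converge. They also gave discontinuous solutions for which the Strang splitting is only first order accurate. Holden and Risebro \cite{HR93} combined splitting with front tracking and obtained a scheme without a CFL condition. In 1994, Teng \cite{Te} and Karlsen \cite{Ka} used the approximation theory of Kuznetsov \cite{Ku} to prove
\begin{equation}\label{eq:teng}
\|\Psi_h^nu_0-S_tu_0\|_{L^1}\le C(t)\,TV(u_0)\sqrt h,\qquad t=nh.
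\end{equation}
See \cite[Chapter 4]{HR} and \cite{HKLR} for expositions. For $C^2$ fluxes, the order $1/2$ also follows from the stability estimate of Lions, Perthame and Souganidis \cite{LPS} for equations driven by a path.

To our knowledge it has remained open whether the exponent in \eqref{eq:teng} can be raised. There are reasons to expect that it can. The sweeps are exact, so there is no mesh to produce numerical viscosity. There is no commutator error either, since $\Psi_h=S_h$ on Lipschitz solutions for small $h$ (Lemma \ref{lem:exact}). Moreover, when a source term is split off, the analogous $O(\sqrt h)$ bound of Tang and Teng \cite{TT1} was improved to $O(h)$ by Langseth, Tveito and Winther \cite{LTW}.

We show that \eqref{eq:teng} is nevertheless sharp, for all methods \eqref{eq:method}, as soon as two components of $F$ are nonlinear. The cause is a diffusion of strength $h$ which the splitting creates \emph{along} a shock front. It erases corrugations of wavelength $\sqrt h$ that the exact solution keeps. On a regular shock of bounded curvature this effect is of size $h$, and there we prove first order convergence.

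Section \ref{sec:main} contains the statements and a comparison with earlier work. Sections \ref{sec:notation} and \ref{sec:kruzkov} collect the tools. The lower bounds are proved in Section \ref{sec:lower} and the first order estimate in Section \ref{sec:first}. Three standard facts are proved in the Appendix.

\section{Main results}\label{sec:main}

We fix an arbitrary method \eqref{eq:method}. Let $\mathcal D$ be the set of non-constant functions $u_0:\R^d\to I$ which have finite total variation and are constant outside a compact set. The error made at time $t$ with $n$ steps is
\[
\Err_n(u_0,t):=\|\Psi_{t/n}^nu_0-S_tu_0\|_{L^1(\R^d)}.
\]

\begin{theorem}\label{thm:sharp}
Let $F$ be Lipschitz and suppose that at least two of its components are not affine on $I$. There are constants $c,C>0$, depending only on $F$ and on the method, such that for all $t>0$ and $n\ge1$, with $h=t/n$,
\[
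c\sqrt{th}\ \le\ \sup_{u_0\in\mathcal D}\frac{\Err_n(u_0,t)}{TV(u_0)}\ \le\ C\sqrt{th}.
\]
\end{theorem}

A sweep with an affine flux is a translation. Hence, if at most one component of $F$ is non-affine and all $c_i\ge0$, then $\Psi_h=S_h$. For the Godunov and Strang splittings, Theorem \ref{thm:sharp} thus classifies all Lipschitz fluxes: the method is either exact or of order exactly $1/2$.

The datum that realizes the lower bound in Theorem \ref{thm:sharp} depends on $h$. The next result shows that fixing the datum does not improve the order.

\begin{theorem}\label{thm:single}
Let $F$ be as in Theorem \ref{thm:sharp} and let $T>0$.
\begin{enumerate}
\item[(a)] There is $u_0\in\mathcal D$ such that for every $t\in(0,T]$,
\begin{equation}\label{eq:single}
\liminf_{n\to\infty}\ n^{1/2}(\log n)^3\Err_n(u_0,t)>0.
\end{equation}
\item[(b)] For every positive sequence $\omega_n\to0$ there is $u_0\in\mathcal D$ such that
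\[
\limsup_{n\to\infty}\ \omega_n^{-1}n^{1/2}\Err_n(u_0,T)=\infty.
\]
\item[(c)] Suppose that $f_1,f_2\in C^2(I)$ and $f_1''f_2''\not\equiv0$, and let $0<\tau<T$. There is a Lipschitz function $u_0\in\mathcal D$ such that \eqref{eq:single} holds for every $t\in(\tau,T]$.
\end{enumerate}
\end{theorem}

All three parts apply to $u_t+(u^2/2)_x+(u^2/2)_y=0$. We now turn to solutions with regular shocks. For these we work on the torus $\T^d$.

\begin{definition}\label{def:regular}
A solution $u:[0,T]\times\T^d\to I$ of \eqref{eq:law} has \emph{regular shocks} if there are a compact set $\Sigma\subset[0,T]\times\T^d$ and a constant $c_0>0$ with the following properties.
\begin{enumerate}
\item[(i)] Near each of its points, $\Sigma$ is the zero set of a $C^2$ function with non-vanishing spatial gradient.
\item[(ii)] Outside $\Sigma$, the function $u$ is locally Lipschitz and its gradient is bounded.
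\item[(iii)] At each point of $\Sigma$, the two traces of $u$, labelled so that $u_->u_+$, satisfy $[u]:=u_--u_+\ge c_0$. If $\xi\in\R^d$ is the spatial unit normal pointing to the side of $u_+$, then
\begin{equation}\label{eq:strict}
\xi\cdot\big(F(u_++v[u])-(1-v)F(u_+)-vF(u_-)\big)\le-c_0[u]\,v(1-v)\qquad\text{for }0\le v\le1.
\end{equation}
\end{enumerate}
\end{definition}

Condition \eqref{eq:strict} is the strict form of the Ole\u{\i}nik and Lax conditions. No convexity of the flux is assumed.

\begin{theorem}\label{thm:first}
Let $F\in C^2(I,\R^d)$ and let $u$ have regular shocks on $[0,T]\times\T^d$. There is a constant $C$ such that
\[
\|\Psi_h^nu(0)-u(nh)\|_{L^1(\T^d)}\le Ch\qquad\text{whenever }nh\le T.
\]
\end{theorem}

\begin{remark}
The shock fronts used for Theorem \ref{thm:sharp} are smooth, strictly admissible and uniformly Lipschitz, but their curvature is of order $h^{-1/2}$. Theorem \ref{thm:first} does not cover the formation or the interaction of shocks. We do not know the worst order for a fixed $C^\infty$ datum, nor whether the logarithm in \eqref{eq:single} can be removed.
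\end{remark}

\subsection{Comparison with earlier results}

For monotone difference schemes, the sharpness of Kuznetsov's rate was proved by Tang and Teng \cite{TT2} for linear fluxes and by \c{S}abac \cite{Sa} for nonlinear ones. Those examples are one dimensional and rest on the viscosity of the mesh. They say nothing about the Godunov and Strang splittings, which are exact for linear fluxes and for data depending on one coordinate. Roe \cite{Ro} studied how splitting breaks up an oblique discontinuity of a linear system. That effect comes from non-commuting matrices and is absent for scalar equations. The only lower bounds for the splitting error in \eqref{eq:law} that we know of are of order $h$, as in \cite{CM}.

Our proof follows the level curves of the solution. Their $L^p$ distances are known to decrease in time; see Bolley, Brenier and Loeper \cite{BBL} and Brenier \cite{Br}. We use the amount by which such a distance decreases in one sweep. If a corrugated shock stays at nearly the same distance from a planar one, then every sweep must act on the two shocks in nearly the same way, line by line. We show that this contradicts the sign of the entropy dissipation in the sweeps of one direction. The argument does not require any knowledge of the discrete shock profile, and this is why it applies to all methods and fluxes.

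For Theorem \ref{thm:single} we place side by side packets of oscillations of decreasing scale, each oscillation being repeated many times, and we cut off by finite speed of propagation. These two devices are used by Ghoshal and Jana \cite{GJ} to construct solutions outside $BV$.

Theorem \ref{thm:first} is a counterpart, for splitting in several dimensions, of the first order estimate of Teng and Zhang \cite{TZ} for monotone schemes and piecewise constant solutions. Its proof follows the familiar plan of inserting a travelling wave into the shock \cite{Je,GX}. The new point is the existence of such waves for $\Psi_h$, with Lipschitz dependence on the shock.

\section{Monotone profiles, concave envelopes and notations}\label{sec:notation}

We write $TV(u)=\sum_j|\partial_{x_j}u|(\R^d)$. We let $L$ be a common Lipschitz constant of the $f_j$ and put $\Lambda=\sum_i|c_i|\ge d$. The letters $c,C$ denote positive constants which may change from line to line.

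A \emph{profile} is a non-increasing function $W:\R\to[0,1]$ which equals $1$ near $-\infty$ and $0$ near $+\infty$. Its \emph{inverse} and its \emph{potential} are
\[
X(v)=\sup\{x:W(x)>v\}\quad(0<v<1),\qquad\Phi(v)=\int_0^vX(v')\,dv'.
\]
The inverse is bounded and non-increasing. Every concave Lipschitz function on $[0,1]$ which vanishes at $0$ is the potential of a profile. For two profiles, Fubini's theorem gives
\begin{equation}\label{eq:coarea}
\|W-\tilde W\|_{L^1(\R)}=\|X-\tilde X\|_{L^1(0,1)}.
\end{equation}

For a Lipschitz function $G$ on $[0,1]$, we denote by $\conc G$ its least concave majorant. It is Lipschitz, it agrees with $G$ at $0$ and $1$, and it is affine on each component of $\{\conc G>G\}$. The map $G\mapsto\conc G$ is order preserving, convex, and non-expansive in the supremum norm.

\begin{lemma}\label{lem:conc}
Let $G,\tilde G$ be Lipschitz on $[0,1]$. Put $\Phi=\conc G$ and $M=\Phi-G$, and define $\tilde\Phi,\tilde M$ likewise.
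\begin{enumerate}
\item[(i)] If $\beta:\R\to\R$ is continuous and non-decreasing, then $\int_0^1\beta(\Phi'-\tilde\Phi')(M'-\tilde M')\,dv\le0$.
\item[(ii)] If $X$ is non-increasing and $|G'-X|\le\eta$ a.e., then $|\Phi'-X|\le\eta$ a.e.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $M'=0$ a.e.\ on $\{M=0\}$. Let $(a,b)$ be a component of $\{M>0\}$. Then $M(a)=M(b)=0$, and $\Phi'$ equals a constant $m$ on $(a,b)$.

(i) The function $\beta(m-\tilde\Phi')$ is bounded and non-decreasing on $(a,b)$. Since $M\ge0$, an integration by parts gives $\int_a^b\beta(m-\tilde\Phi')M'\le0$. Summing over the components, we get $\int_0^1\beta(\Phi'-\tilde\Phi')M'\le0$. In the same way $\int_0^1\beta(\Phi'-\tilde\Phi')\tilde M'\ge0$.

(ii) It suffices to consider $v\in(a,b)$. As $G\le\Phi$, with equality at $a$ and $b$,
\[
X(v)-\eta\le\frac{G(v)-G(a)}{v-a}\le m\le\frac{G(b)-G(v)}{b-v}\le X(v)+\eta.\qedhere
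\]
\end{proof}

\section{Some facts from Kru\v zkov theory}\label{sec:kruzkov}

We use the following standard properties, see \cite{Kr,CM,HR}.

\begin{proposition}\label{prop:kr}
The operators $S_t$ and $S^j_s$ preserve order and constants, commute with translations, and do not increase $L^1$ distances or the total variation. Moreover:
\begin{enumerate}
\item[(i)] Solutions are Lipschitz in time with values in $L^1$, with constant $L\,TV(u_0)$.
\item[(ii)] For concentric balls, $\|S^j_su-S^j_sw\|_{L^1(B_\rho)}\le\|u-w\|_{L^1(B_{\rho+L|s|})}$. The same holds for $S_t$ with $L\Lambda t$ in place of $L|s|$.
\item[(iii)] The sweep $S^j_s$ acts on almost every line parallel to the $x_j$-axis as the one dimensional solution operator. On functions of $\xi\cdot x$ it acts as the one dimensional solution operator, at time $1$, for the flux $s\xi_jf_j$.
\end{enumerate}
\end{proposition}

The next three statements are essentially known. We prove them in the Appendix in the generality that we need. The first is \eqref{eq:teng} for an arbitrary method, and the second is Hopf's formula.

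\begin{proposition}\label{prop:upper}
For $u_0\in\mathcal D$ and $t=nh$ we have $\Err_n(u_0,t)\le C\,TV(u_0)\sqrt{th}$, where $C$ depends only on $d$, $L$ and $\Lambda$.
\end{proposition}

\begin{lemma}\label{lem:hopf}
Let $p$ be Lipschitz on $[0,1]$ with $p(0)=0$. If the datum for $\partial_tW+\partial_xp(W)=0$ is a profile with potential $\Phi$, then the solution at time $1$ is the profile with potential $\conc(\Phi+p)$.
\end{lemma}

\begin{lemma}\label{lem:exact}
Let $F\in C^2(I,\R^d)$. There is $c>0$ such that $\Psi_hu_0=S_hu_0$ for every Lipschitz function $u_0:\R^d\to I$ with $h\Lip(u_0)\le c$.
\end{lemma}

\section{Optimality of the order one half}\label{sec:lower}

\subsection{One dimensional results}

We may assume that $f_1$ and $f_2$ are not affine. We write $f,g$ for $f_1,f_2$ and $x,y$ for $x_1,x_2$.

Three changes of variables leave Theorems \ref{thm:sharp} and \ref{thm:single} invariant, up to the values of the constants. We may make an affine change of the unknown. We may multiply $f_j$ by a non-zero constant, by dilating or reflecting $x_j$. Finally, we may add an affine function to $f_j$, since this composes $\Psi_h$ and $S_h$ with the same translation.

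\begin{lemma}\label{lem:normal}
After such changes, $[0,1]\subset I$ and
\begin{equation}\label{eq:normal}
f(0)=f(1)=g(0)=g(1)=0,\qquad f\le-2|g|\ \text{ on }[0,1],\qquad\gamma:=-g(v_0)>0
\end{equation}
for some $v_0\in(0,1)$.
\end{lemma}

\begin{proof}
Choose an interior point $m$ of $I$ such that $g$ is affine in no neighbourhood of $m$. As $f$ is not affine, there are $a'<m<b'$ in $I$ such that the points of its graph above $a',m,b'$ are not collinear. Subtracting a chord and changing sign if necessary, we may assume $f(a')=f(b')=0>f(m)$.

The Lipschitz function $f$ maps to a null set the points where $f'$ vanishes or does not exist. Take $k\in(f(m),0)$ outside this null set, and let $(a,b)$ be the component of $\{f<k\}$ containing $m$. The quotient $(k-f(v))/((v-a)(b-v))$ is continuous and positive on $(a,b)$, and it has positive limits at both ends. Hence $f-k\le-c(v-a)(b-v)$ on $[a,b]$.

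The difference between $g$ and its chord over $[a,b]$ is bounded in modulus by $C(v-a)(b-v)$. It is not identically zero, because $m\in(a,b)$. Now subtract the two chords, map $[a,b]$ onto $[0,1]$, multiply $f$ by a large constant, and change the sign of $g$ if necessary.
\end{proof}

For $\lambda>0$ we use the even, convex, $C^1$ function
\begin{equation}\label{eq:huber}
H(z)=\begin{cases}z^2/2&\text{if }|z|\le2\lambda,\\ 2\lambda|z|-2\lambda^2&\text{if }|z|>2\lambda.\end{cases}
\end{equation}
Its Lipschitz constant is $2\lambda$. The next lemma contains all that we need about a single sweep. Part (b) is the entropy inequality at the level $v_0$.

\begin{lemma}\label{lem:sweep}
Let $p$ be $L$-Lipschitz on $[0,1]$ with $p(0)=p(1)=0$, and let $s\in\R$. Let two profiles with inverses $X^-,\tilde X^-$ evolve for unit time with the flux $sp$, and let $X^+,\tilde X^+$ be the resulting inverses. Then:
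\begin{enumerate}
\item[(a)] $|X^+-X^-|\le L|s|$ a.e., and $\int_0^1X^+\,dv=\int_0^1X^-\,dv$.
\item[(b)] $\int_{v_0}^1(X^+-X^-)\,dv\le-sp(v_0)$.
\item[(c)] If $2L|s|\le\lambda$, then the differences $P^\pm=X^\pm-\tilde X^\pm$ satisfy
\[
\int_0^1\big(H(P^-)-H(P^+)\big)\,dv\ge\frac12\int_{\{|P^+|\le\lambda\}}|P^+-P^-|^2\,dv.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:hopf}, $X^+=X^-+sp'+M'$ with $M\ge0$ and $M(0)=M(1)=0$. This gives (b) and, together with Lemma \ref{lem:conc}(ii), also (a).

Let $D=P^+-P^-=M'-\tilde M'$. By (a) we have $|D|\le\lambda$. Since $H$ is convex, and quadratic on $[-2\lambda,2\lambda]$,
\[
H(P^-)-H(P^+)\ge-H'(P^+)D+\tfrac12D^2\,\one_{\{|P^+|\le\lambda\}}.
\]
By Lemma \ref{lem:conc}(i), $\int_0^1H'(P^+)D\,dv\le0$. This proves (c).
\end{proof}

\subsection{Corrugated shocks in two dimensions}

From now on \eqref{eq:normal} holds. A \emph{front} is a function
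\[
\phi(y)=y+\psi(y),\qquad\psi\text{ Lipschitz and $1$-periodic},\quad\psi(0)=0,\quad|\psi'|\le\tfrac14.
\]
We associate with it the function $U_\phi(x,y)=\one_{\{x<\phi(y)\}}$. For $k\in[0,1]$, the Kru\v zkov entropy flux of $U_\phi$ in the variables $x,y$ is $(1-2U_\phi)(f(k),g(k))$. Its divergence is
\[
2\big(f(k)-\phi'(y)g(k)\big)\,\delta(x-\phi(y)).
\]
By \eqref{eq:normal} this is non-positive, and it vanishes for $k=0,1$. Therefore
\begin{equation}\label{eq:stationary}
S_tU_\phi=U_\phi\qquad\text{for all }t\ge0.
\end{equation}
When $d>2$ we regard $U_\phi$ as independent of $x_3,\dots,x_d$, and the sweeps in these directions have no effect.

The following example shows the mechanism in a case where everything is explicit. It is not used in the proofs.

\begin{example}
Let $g(v)=v(v-1)$ and $f=2g$. This is the two dimensional Burgers equation in the normalization \eqref{eq:normal}. Take $\Psi_h=S^1_hS^2_h$. The $y$-sweep opens $U_\phi$ into a rarefaction with level curves $x=\phi(y-hg'(v))$. The function $v\mapsto\phi(y-hg'(v))+hf'(v)$ is increasing, so by Lemma \ref{lem:hopf} the $x$-sweep closes the rarefaction completely. Thus
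\[
\Psi_hU_\phi=U_{\phi_1},\qquad\phi_1(y)=\frac1{2h}\int_{y-h}^{y+h}\phi(y')\,dy'.
\]
The exact front is at rest, while the computed one approximately solves $\phi_t=\frac h6\phi_{yy}$.
\end{example}

The functions produced from $U_\phi$ by sweeps are invariant under the translation by $(1,1)$. Both $\R\times(0,1)$ and $(0,1)\times\R$ are fundamental domains for this translation, so an invariant function has the same integral over the two. We denote this integral by $\int_\Omega$ and the corresponding $L^1$ norm by $\|\cdot\|_\Omega$. Sweeps are non-expansive in this norm, by Proposition \ref{prop:kr}(iii).

Next we pass to data in $\mathcal D$. Let $t=nh\le1$ and $R=2+2L\Lambda$. By Proposition \ref{prop:kr}(ii), $\Psi_h^nU_\phi=U_\phi$ where $0<y<1$ and $|x|\ge R$. Fix a compactly supported Lipschitz function $\chi:\R^d\to[0,1]$ which equals $1$ on the $L\Lambda$-neighbourhood of a ball containing $\Omega_0=[-R,R]\times[0,1]^{d-1}$. Multiplying a datum by $\chi$ changes neither the exact nor the split solution on $\Omega_0$ up to time $1$. Also, $\chi U_\phi\in\mathcal D$, and its total variation is bounded independently of $\phi$. By \eqref{eq:stationary} and Proposition \ref{prop:upper},
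\begin{equation}\label{eq:cutoff}
\|\Psi_h^nU_\phi-U_\phi\|_\Omega\le\Err_n(\chi U_\phi,t)\le C\sqrt{th},\qquad t=nh\le1.
\end{equation}

We say that a front contains a \emph{packet of length $\ell$ and scale $\lambda$} if $\ell$ is a positive integer multiple of $2\pi\lambda$ and
\[
\psi(y)=\frac\lambda4\Big(1-\cos\frac{y-y_0}\lambda\Big)\qquad\text{on an interval }J=[y_0,y_0+\ell]\subset[0,1].
\]
Nothing more is required of $\psi$ outside $J$. The main estimate of the paper is the following.

\begin{proposition}\label{prop:packet}
There are constants $K,c>0$, depending only on $F$ and on the method, with the following property. Let $t=nh\le1$, and let $\phi$ be a front which contains a packet of length $\ell$ and scale $\lambda$ with
\begin{equation}\label{eq:scales}
\lambda\le t,\qquad\lambda\ell\ge K\sqrt{th}.
\end{equation}
Then
\[
E:=\|\Psi_h^nU_\phi-U_\phi\|_\Omega\ge c\,\frac{\ell\,th}{\lambda}.
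\]
\end{proposition}

\begin{proof}
Number in order of execution the sweeps of $\Psi_h^n$ in the directions $x$ and $y$, and let $s_1,\dots,s_N$ be their signed durations. Then
\begin{equation}\label{eq:sums}
N\le rn,\qquad|s_i|\le\Lambda h,\qquad\sum_i|s_i|\le\Lambda t,\qquad\sum_{y\text{-sweeps}}s_i=t.
\end{equation}
We shall take $K\ge2L\Lambda$. Since $\ell\le1$ and $h\le t$, condition \eqref{eq:scales} then gives $2L|s_i|\le\lambda$. So Lemma \ref{lem:sweep}(c) applies to every sweep, with $H$ as in \eqref{eq:huber}.

\medskip\noindent\textbf{Step 1: level curves.}
Let $u_i$ and $w_i$ be the results of the first $i$ sweeps applied to $u_0=U_\phi$ and to the planar shock $w_0=\one_{\{x<y\}}$. By Proposition \ref{prop:kr}, each $u_i$ is non-increasing in $x$ and non-decreasing in $y$. It equals $1$ where $x-y$ is large and negative, and $0$ where $x-y$ is large and positive. Each $w_i$ is a profile in the variable $x-y$, whose inverse we call $Z_i$. Up to null sets,
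\[
\{u_i>v\}=\{x<X_i(v,y)\}=\{y>Y_i(v,x)\},\qquad\{w_i>v\}=\{x-y<Z_i(v)\},
\]
with $X_0=\phi(y)$, $Y_0=\phi^{-1}(x)$ and $Z_0=0$. The horizontal and vertical offsets between the level curves of $u_i$ and $w_i$ are
\[
P_i(v,y)=X_i(v,y)-y-Z_i(v),\qquad Q_i(v,x)=Y_i(v,x)-x+Z_i(v).
\]
Both are $1$-periodic in the second variable. Below, $\iint$ denotes the integral over $(0,1)^2$ with respect to $(v,y)$ or $(v,x)$.

In an $x$-sweep, Lemma \ref{lem:sweep} applies on a.e.\ horizontal line, with $p=f$, to the inverses $X_i$ and $y+Z_i$. In a $y$-sweep it applies on a.e.\ vertical line, in the variable $-y$ and with $p=-g$, to the inverses $-Y_i$ and $Z_i-x$. In particular,
\begin{equation}\label{eq:Z}
\int_0^1Z_i\,dv=0\ \text{ for all }i,\qquad\int_{v_0}^1(Z_i-Z_{i-1})\,dv\le-\gamma s_i\ \text{ in a $y$-sweep}.
\end{equation}

By \eqref{eq:coarea},
\[
\|u_i-u_0\|_\Omega=\iint|X_i-X_0|=\iint|Y_i-Y_0|,\qquad\|w_i-w_0\|_\Omega=\int_0^1|Z_i|\,dv.
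\]
At the end of each complete step, \eqref{eq:cutoff} bounds both quantities by $C\sqrt{th}$. Within a step they change by at most $L\Lambda h$, by Lemma \ref{lem:sweep}(a). Hence
\begin{equation}\label{eq:estar}
e_*:=\max_i\big(\|u_i-u_0\|_\Omega+\|w_i-w_0\|_\Omega\big)\le C_1\sqrt{th},
\end{equation}
where $C_1$ depends only on $F$ and on the method.

\medskip\noindent\textbf{Step 2: an energy which decreases in both kinds of sweep.}
Define
\[
\mathcal H_i=\int_0^1\!\int_\Omega\big|H'(x-y-Z_i(v))\big|\,\big|\one_{\{u_i>v\}}-\one_{\{w_i>v\}}\big|\,dx\,dy\,dv.
\]
We may integrate first in $x$, using $\R\times(0,1)$, or first in $y$, using $(0,1)\times\R$. Since $H$ is even and $H(0)=0$, this gives
\[
\mathcal H_i=\iint H(P_i)=\iint H(Q_i).
\]
Put $(O_i,D_i)=(P_i,P_i-P_{i-1})$ in an $x$-sweep and $(O_i,D_i)=(Q_i,Q_i-Q_{i-1})$ in a $y$-sweep. In both cases Lemma \ref{lem:sweep} yields
\begin{equation}\label{eq:loss}
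|D_i|\le2L|s_i|,\qquad\iint D_i^2\,\one_{\{|O_i|\le\lambda\}}\le2(\mathcal H_{i-1}-\mathcal H_i).
\end{equation}

The total loss of energy is controlled by the final error. Let $\bar X(y)=\int_0^1X_N(v,y)\,dv$. By Jensen's inequality and \eqref{eq:Z}, we have $\mathcal H_N\ge\int_0^1H(\bar X(y)-y)\,dy$. Therefore
\begin{equation}\label{eq:totalloss}
\mathcal H_0-\mathcal H_N\le\int_0^1\big(H(\phi(y)-y)-H(\bar X(y)-y)\big)\,dy\le2\lambda\int_0^1|\bar X-\phi|\,dy\le2\lambda E.
\end{equation}

Since $\psi$ vanishes at the ends of $J$, we have $\phi(J)=J$. Thus $|P_0|\le\lambda/2$ and $|Q_0|\le\lambda/2$ on $(0,1)\times J$. Both $\iint|P_i-P_0|$ and $\iint|Q_i-Q_0|$ are at most $e_*$. So the part of $(0,1)\times J$ where $|O_i|>\lambda$ has measure at most $2e_*/\lambda$. On that part we use the first bound in \eqref{eq:loss}. On the rest we use the second bound and the Cauchy--Schwarz inequality. With \eqref{eq:sums} and \eqref{eq:totalloss} we obtain
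\begin{equation}\label{eq:sumD}
\sum_{i=1}^N\int_{(0,1)\times J}|D_i|\le\sum_{i=1}^N\sqrt{2\ell(\mathcal H_{i-1}-\mathcal H_i)}+\frac{4L\Lambda te_*}\lambda\le2\sqrt{rn\ell\lambda E}+\frac{4L\Lambda te_*}\lambda.
\end{equation}

\medskip\noindent\textbf{Step 3: a weighted entropy balance.}
Let $\theta$ be the $1$-periodic function which equals $\sin((y-y_0)/\lambda)$ on $J$ and $0$ on $[0,1]\setminus J$. Then $|\theta|\le1$ and $\Lip(\theta)\le1/\lambda$. Moreover,
\begin{equation}\label{eq:theta}
\int_0^1\theta(y)\,dy=0,\qquad\int_0^1\theta(\phi^{-1}(x))\,dx=\int_J\theta(y)\psi'(y)\,dy=\frac\ell8.
\end{equation}
So along the front $\theta$ has zero mean with respect to $dy$, but positive mean with respect to $dx$. Define
\[
\Theta_i=\int_{v_0}^1\!\int_\Omega\theta(y)\big(\one_{\{u_i>v\}}-\one_{\{u_0>v\}}\big)\,dx\,dy\,dv.
\]
Then $\Theta_0=0$ and $|\Theta_N|\le e_*$.

In an $x$-sweep, $X_i-X_{i-1}=D_i+(Z_i-Z_{i-1})$, and the last term does not depend on $y$. By \eqref{eq:theta},
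\begin{equation}\label{eq:xsweep}
\Theta_i-\Theta_{i-1}=\int_{v_0}^1\!\int_0^1\theta(y)(X_i-X_{i-1})\,dy\,dv\le\int_{(0,1)\times J}|D_i|.
\end{equation}

In a $y$-sweep we integrate first in $y$ and write
\[
\Theta_i-\Theta_{i-1}=-\int_{v_0}^1\!\int_0^1\!\int_{Y_{i-1}}^{Y_i}\theta(y)\,dy\,dx\,dv=-\int_{v_0}^1\!\int_0^1\theta(\phi^{-1}(x))(Y_i-Y_{i-1})\,dx\,dv+R_i.
\]
We have $|Y_i-Y_{i-1}|\le L|s_i|$. For $y$ between $Y_{i-1}$ and $Y_i$ we also have
\[
|\theta(y)-\theta(\phi^{-1}(x))|\le\lambda^{-1}\big(|Y_i-Y_0|+|Y_{i-1}-Y_0|\big).
\]
Hence $|R_i|\le2L|s_i|e_*/\lambda$. Now $Y_i-Y_{i-1}=D_i-(Z_i-Z_{i-1})$, so \eqref{eq:Z} and \eqref{eq:theta} give
\begin{equation}\label{eq:ysweep}
\Theta_i-\Theta_{i-1}\le-\frac{\gamma\ell}8s_i+\int_{(0,1)\times J}|D_i|+\frac{2L|s_i|e_*}\lambda.
\end{equation}
This holds for either sign of $s_i$.

\medskip\noindent\textbf{Step 4: conclusion.}
We add \eqref{eq:xsweep} and \eqref{eq:ysweep} over all sweeps. Using \eqref{eq:sums} and \eqref{eq:sumD}, we find
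\[
\frac{\gamma\ell t}8\le e_*+\frac{6L\Lambda te_*}\lambda+2\sqrt{rn\ell\lambda E}.
\]
By \eqref{eq:scales} and \eqref{eq:estar}, the first two terms on the right add up to at most $(1+6L\Lambda)C_1\ell t/K$. Choose
\[
K=\max\big\{2L\Lambda,\ 16(1+6L\Lambda)C_1/\gamma\big\}.
\]
Then $\gamma\ell t/32\le\sqrt{rn\ell\lambda E}$. Since $t/n=h$, this is the claim with $c=\gamma^2/(1024\,r)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

The upper bound is Proposition \ref{prop:upper}. Dilating space and time by the same factor shows that the supremum in the theorem has the form $h\,e(n)$, where $e(n)$ does not depend on $h$. We must prove $e(n)\ge c\sqrt n$.

Take $t=1$ and $n\ge(2\pi K)^2$. Let
\[
m=\Big\lfloor\frac{\sqrt n}{2\pi K}\Big\rfloor,\qquad\lambda=\frac1{2\pi m},\qquad\psi(y)=\frac\lambda4\Big(1-\cos\frac y\lambda\Big).
\]
This front contains a packet of length $1$, and $K\sqrt h\le\lambda\le\min\{1,2K\sqrt h\}$. By Proposition \ref{prop:packet} and \eqref{eq:cutoff}, $\Err_n(\chi U_\phi,1)\ge c\sqrt h$. As $TV(\chi U_\phi)\le C$, we obtain $e(n)\ge c\sqrt n$ for all these $n$.

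It remains to see that $e(n)>0$ for the finitely many smaller values of $n$. Since $\Psi_h$ is non-expansive in $L^1$,
\[
\|\Psi_h^{kn}u_0-S_{knh}u_0\|_{L^1}\le\sum_{j=0}^{k-1}\|\Psi_h^nS_{jnh}u_0-S_{nh}S_{jnh}u_0\|_{L^1}\le k\,h\,e(n)\,TV(u_0).
\]
Thus $e(n)\ge e(kn)/k$, which is positive for large $k$.\qed

\subsection{Proof of Theorem \ref{thm:single}}

By a dilation we may take $T=1$. In (a) and (b) we put infinitely many packets, of lengths $\ell_k$ and scales $\lambda_k$, side by side in $[0,1]$, and we set $\psi=0$ on the rest of $[0,1]$. This defines a front $\phi$. The datum is $u_0=\chi U_\phi$.

\medskip\noindent(a) Let $\lambda_k=2^{-k}$, and let $\ell_k$ be the largest multiple of $2\pi\lambda_k$ not exceeding $k^{-3/2}$. We use the indices $k\ge k_0$, with $k_0$ so large that $\ell_k\ge k^{-3/2}/2$ and $\sum_{k\ge k_0}\ell_k\le1$. Note that $\lambda_k\ell_k\le C\lambda_{k+1}\ell_{k+1}$.

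Fix $t_0>0$ and let $t=nh\in[t_0,1]$. For large $n$, let $k$ be the largest index with $\lambda_k\ell_k\ge K\sqrt{th}=Ktn^{-1/2}$. Then $\lambda_k\ell_k\le C\sqrt{th}$. If $n$ exceeds some $n_0(t_0)$, we also have $\lambda_k\le t_0$ and $k\le\log n$. Proposition \ref{prop:packet}, applied to the $k$-th packet, gives
\begin{equation}\label{eq:alln}
\|\Psi_h^nU_\phi-U_\phi\|_\Omega\ge c\,\ell_k^2\,\frac{th}{\lambda_k\ell_k}\ge\frac{c\sqrt{th}}{(\log n)^3}\qquad\text{for }t=nh\in[t_0,1],\ n\ge n_0(t_0).
\end{equation}
With \eqref{eq:cutoff}, this proves (a).

\medskip\noindent(b) Choose integers $n_1<n_2<\cdots$ such that $\omega_{n_k}\le8^{-k}$ and $m_k:=\lfloor4^{-k}\sqrt{n_k}/(2\pi K)\rfloor\ge1$. Put $\ell_k=2^{-k}$ and $\lambda_k=\ell_k/(2\pi m_k)$. Then $Kn_k^{-1/2}\le\lambda_k\ell_k\le2Kn_k^{-1/2}$. Proposition \ref{prop:packet} and \eqref{eq:cutoff} give
\[
\Err_{n_k}(u_0,1)\ge c\,4^{-k}n_k^{-1/2}\ge c\,2^k\omega_{n_k}n_k^{-1/2}.
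\]

\medskip\noindent(c) We start from an interval on which neither $f''$ nor $g''$ vanishes. The changes of variables listed before Lemma \ref{lem:normal} turn it into $[0,1]$, make $f$ and $g$ vanish at $0$ and $1$, and give $f''\ge2g''>0$ on $[0,1]$. Then \eqref{eq:normal} holds.

Let $\phi$ be the front from (a). We produce $U_\phi$ from a compression wave which focuses at time $\tau$. For $0<\sigma\le\tau$ put
\[
X^\sigma(v,y)=\phi\big(y+\sigma g'(v)\big)-\sigma f'(v),\qquad0\le v\le1.
\]
We have $\partial_vX^\sigma\le-\frac38\sigma\min f''$ and $|\partial_yX^\sigma|\le\frac54$. Let $V_\sigma(\cdot,y)$ be the profile with inverse $X^\sigma(\cdot,y)$. Then $V_\sigma$ is invariant under the translation by $(1,1)$, and
\[
\Lip(V_\sigma)\le C/\sigma,\qquad\|V_\sigma-U_\phi\|_\Omega\le C\sigma.
\]
Moreover,
\[
X^{\tau-t}\big(v,y+tg'(v)\big)=X^\tau(v,y)+tf'(v),
\]
so the level curves of $V_{\tau-t}$ move with the characteristic velocity. Hence $V_{\tau-t}$ is a locally Lipschitz solution for $t<\tau$. It follows that $S_tV_\tau=V_{\tau-t}$ for $t<\tau$ and $S_tV_\tau=U_\phi$ for $t\ge\tau$.

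Let $t=nh\in(\tau,1]$ with $n$ large. By Lemma \ref{lem:exact} in dimension two, there is $C_2>1$ such that $\Psi_hV_\sigma=V_{\sigma-h}$ whenever $\sigma\ge C_2h$. So there is an integer $m$ with $\Psi_h^mV_\tau=V_\sigma$, where $\sigma=\tau-mh\in(0,C_2h)$. Therefore
\[
\|\Psi_h^nV_\tau-\Psi_h^{n-m}U_\phi\|_\Omega\le\|V_\sigma-U_\phi\|_\Omega\le Ch.
\]
Take $u_0=\chi V_\tau$, which is Lipschitz. Restricting the error to $\Omega_0$, we get
\[
\Err_n(u_0,t)\ge\|\Psi_h^{n-m}U_\phi-U_\phi\|_\Omega-Ch.
\]
Since $(n-m)h\in[t-\tau,1]$, estimate \eqref{eq:alln} with $t_0=t-\tau$ gives \eqref{eq:single}.\qed

\section{First order convergence for regular shocks}\label{sec:first}

\subsection{One dimensional results}

A single sweep need not preserve an admissible planar shock. We construct a profile of bounded width which is restored by a complete step.

Put $\varrho(v)=v(1-v)$ and fix $A,c_0>0$. Let $\mathcal A$ be the set of tuples $\mathbf p=(p_1,\dots,p_r)$ of $C^2$ functions on $[0,1]$ such that
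\[
p_i(0)=p_i(1)=0,\qquad|p_i''|\le A,\qquad\sum_{i=1}^rp_i\le-c_0\varrho.
\]
Given any tuple $\mathbf p$ and a concave Lipschitz function $\Phi_0$, all vanishing at $0$ and $1$, we set
\begin{equation}\label{eq:cycle}
\Phi_i=\conc(\Phi_{i-1}+p_i)\quad(1\le i\le r),\qquad\mathcal T_{\mathbf p}\Phi_0=\Phi_r.
\end{equation}
The map $(\mathbf p,\Phi_0)\mapsto\mathcal T_{\mathbf p}\Phi_0$ is order preserving and convex, because $\conc$ is.

\begin{lemma}\label{lem:profile}
Let $B=rA$. For each $\mathbf p\in\mathcal A$, the map $\mathcal T_{\mathbf p}$ has a least fixed point $\Phi^{\mathbf p}$, and $|(\Phi^{\mathbf p})'|\le B$. For $\mathbf p,\tilde{\mathbf p}\in\mathcal A$,
\begin{equation}\label{eq:lipprofile}
\|(\Phi^{\mathbf p})'-(\Phi^{\tilde{\mathbf p}})'\|_{L^2(0,1)}\le C\max_i\|p_i'-\tilde p_i'\|_{L^\infty},
\end{equation}
where $C$ depends only on $r$, $A$ and $c_0$.
\end{lemma}

\begin{proof}
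\textbf{Step 1: existence.}
Let $\hat p_i=p_i+c_0\varrho/r$. All the functions $B\varrho+\hat p_1+\dots+\hat p_i$ are concave, so
\begin{equation}\label{eq:super}
\mathcal T_{\mathbf p}(B\varrho)\le\mathcal T_{\hat{\mathbf p}}(B\varrho)=B\varrho+\sum_i\hat p_i\le B\varrho.
\end{equation}
A concave function which vanishes at $0$ and $1$ is non-negative, so $\mathcal T_{\mathbf p}0\ge0$. The iterates $\mathcal T_{\mathbf p}^k0$ therefore increase and stay between $0$ and $B\varrho$. Being concave, they are $B$-Lipschitz, and they converge uniformly to a fixed point $\Phi^{\mathbf p}$. By construction,
\begin{equation}\label{eq:least}
\mathcal T_{\mathbf p}G\le G\quad\Longrightarrow\quad\Phi^{\mathbf p}\le G.
\end{equation}

Let $\Phi_i$ be given by \eqref{eq:cycle} with $\Phi_0=\Phi_r=\Phi^{\mathbf p}$, and let $M_i=\Phi_i-\Phi_{i-1}-p_i\ge0$. Since $|p_i|\le A\varrho/2$, we have $0\le\Phi_i\le2B\varrho$. Consequently,
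\begin{equation}\label{eq:Mi}
M_i(0)=M_i(1)=0,\qquad\Lip(M_i)\le5B,\qquad\sum_iM_i=-\sum_ip_i\ge c_0\varrho.
\end{equation}
Define $\tilde\Phi_i,\tilde M_i$ in the same way from $\tilde{\mathbf p}$. Put $\delta_i=\Phi_i-\tilde\Phi_i$, and let $\e$ be the maximum on the right of \eqref{eq:lipprofile}. We may assume $\vartheta:=2r\e/c_0\le1$, since otherwise \eqref{eq:lipprofile} follows from $|\delta_0'|\le2B$.

\medskip\noindent\textbf{Step 2: the potentials are close.}
We have $\tilde p_i\le p_i+2\e\varrho=(1-\vartheta)p_i+\vartheta\hat p_i$. Let $G=(1-\vartheta)\Phi_0+\vartheta B\varrho$. Monotonicity, convexity and \eqref{eq:super} give
\[
\mathcal T_{\tilde{\mathbf p}}G\le(1-\vartheta)\mathcal T_{\mathbf p}\Phi_0+\vartheta\,\mathcal T_{\hat{\mathbf p}}(B\varrho)\le G.
\]
By \eqref{eq:least}, $\tilde\Phi_0\le G\le\Phi_0+\vartheta B\varrho$. Exchanging the two tuples, we get $|\delta_0|\le\vartheta B\varrho$. Since $\conc(G_1+a\varrho)\le\conc G_1+a\varrho$ for every $G_1$ and every $a\ge0$, induction on $i$ yields
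\begin{equation}\label{eq:supclose}
|\delta_i|\le C\e\varrho\qquad\text{for }0\le i\le r.
\end{equation}

\medskip\noindent\textbf{Step 3: at each level, the derivatives are close after some sweep.}
Let $v\in(0,1)$ be a point where all the $\delta_i$ are differentiable. By \eqref{eq:Mi} there is an index $i$ with $M_i(v)\ge c_0\varrho(v)/r$. Put $\rho=c_0\varrho(v)/(5rB)$. Again by \eqref{eq:Mi}, the interval $(v-\rho,v+\rho)$ lies in $(0,1)$ and $M_i$ is positive on it.

On this interval $\Phi_i$ is affine, so $\delta_i$ is convex. There we also have $\varrho\le C\rho$, and hence $|\delta_i|\le C\e\rho$ by \eqref{eq:supclose}. It follows that $|\delta_i'(v)|\le C\e$.

Write $D_i=\delta_i'-\delta_{i-1}'$. We have shown that $|\delta_j'|\le C\e+\sum_i|D_i|$ a.e., for every $j$. Thus
\begin{equation}\label{eq:deltaj}
\|\delta_j'\|_{L^2}\le C\e+\mathsf D,\qquad\text{where }\mathsf D:=\sum_{i=1}^r\|D_i\|_{L^2}.
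\end{equation}

\medskip\noindent\textbf{Step 4: conclusion.}
We have $D_i=(p_i-\tilde p_i)'+(M_i-\tilde M_i)'$. Lemma \ref{lem:conc}(i) with $\beta(z)=z$ gives
\[
\|\delta_i'\|_{L^2}^2-\|\delta_{i-1}'\|_{L^2}^2+\|D_i\|_{L^2}^2=2\int_0^1\delta_i'D_i\,dv\le2\e\|\delta_i'\|_{L^2}.
\]
We sum over $i$ and use $\delta_r=\delta_0$ and \eqref{eq:deltaj}. This gives $\mathsf D^2\le r\sum_i\|D_i\|_{L^2}^2\le C\e(\e+\mathsf D)$. So $\mathsf D\le C\e$, and \eqref{eq:lipprofile} follows from \eqref{eq:deltaj}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:first}}

We may assume that $h$ is small. Constants may now depend on $u$ and $T$.

\medskip\noindent\textbf{Step 1: travelling waves.}
To each point of $\Sigma$ we attach the parameter $\kappa=(u_-,u_+,\xi)$ of Definition \ref{def:regular}. It is a Lipschitz function on $\Sigma$. By the Rankine--Hugoniot condition, the section $\Sigma_t$ moves in the direction $\xi$ with speed $\sigma=\xi\cdot(F(u_-)-F(u_+))/[u]$. Define $\mathbf p(\kappa)$ by
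\[
p_i(v)=\frac{c_i\xi_{j_i}}{[u]}\Big(f_{j_i}(u_++v[u])-(1-v)f_{j_i}(u_+)-vf_{j_i}(u_-)\Big).
\]
By \eqref{eq:method} and \eqref{eq:strict}, all these tuples belong to $\mathcal A$ for one value of $A$. Since $F\in C^2$, the maps $\kappa\mapsto p_i'\in L^\infty(0,1)$ are Lipschitz.

Let $W_\kappa$ be the profile with potential $\Phi^{\mathbf p(\kappa)}$. By Lemma \ref{lem:profile} and \eqref{eq:coarea},
\begin{equation}\label{eq:W}
W_\kappa=1\text{ on }(-\infty,-B),\qquad W_\kappa=0\text{ on }(B,\infty),\qquad\|W_\kappa-W_{\tilde\kappa}\|_{L^1(\R)}\le C|\kappa-\tilde\kappa|.
\end{equation}
Put $U^\kappa(x)=u_++[u]\,W_\kappa(\xi\cdot x/h)$. On functions of this form, the $i$-th sweep of $\Psi_h$ evolves the profile for unit time with the flux $p_i$ plus a linear function. The slopes of these linear functions add up to $\sigma$. By Lemma \ref{lem:hopf} and the fixed point property,
\begin{equation}\label{eq:wave}
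\Psi_hU^\kappa=U^\kappa(\cdot-h\sigma\xi).
\end{equation}

\medskip\noindent\textbf{Step 2: an approximate solution.}
In a fixed tubular neighbourhood of $\Sigma_t$ write $x=x_*+s\,\xi(t,x_*)$ with $x_*\in\Sigma_t$. The signed distance $s=s(t,x)$ is of class $C^2$. Define
\[
\bar u(t,x)=u_++[u]\,W_\kappa(s/h)\quad\text{if }|s|\le Bh,\qquad\bar u(t,x)=u(t,x)\quad\text{otherwise},
\]
where $u_\pm$ and $\kappa$ are evaluated at $(t,x_*)$. Then $\bar u$ takes values in $I$, and
\begin{equation}\label{eq:ubar}
\|\bar u(t)-u(t)\|_{L^1(\T^d)}\le Ch\qquad\text{for }0\le t\le T.
\end{equation}

Fix $t\le T-h$ and $x_0\in\Sigma_t$. Let $\kappa^0=(u_-^0,u_+^0,\xi^0)$ and $\sigma^0$ be the values at $(t,x_0)$. We claim that for each fixed $R$ and for $\tau\in\{0,h\}$,
\begin{equation}\label{eq:local}
\big\|\bar u(t+\tau)-U^{\kappa^0}(\cdot-x_0-\tau\sigma^0\xi^0)\big\|_{L^1(B_{Rh}(x_0))}\le C_Rh^{d+1}.
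\end{equation}
Indeed, in this ball, at time $t+\tau$, we have $|\kappa-\kappa^0|\le C_Rh$. Since $u$ is Lipschitz on each side of $\Sigma$, we also have
\[
\bar u=u_+^0+(u_-^0-u_+^0)\,W_\kappa(s/h)+O(h)
\]
in the whole ball. We now make two replacements.

First, $\kappa$ depends only on the foot point $x_*$. Integrating along the normals and using \eqref{eq:W}, we see that replacing $W_\kappa$ by $W_{\kappa^0}$ costs at most $C_Rh^{d-1}\cdot h\cdot h$ in $L^1$.

Second, Taylor's formula gives $|s-\zeta|\le C_Rh^2$, where $\zeta=\xi^0\cdot(x-x_0)-\tau\sigma^0$. As $W_{\kappa^0}$ is non-increasing,
\[
|W_{\kappa^0}(s/h)-W_{\kappa^0}(\zeta/h)|\le W_{\kappa^0}(\zeta/h-C_Rh)-W_{\kappa^0}(\zeta/h+C_Rh).
\]
The integral of the right side over the ball is at most $C_Rh^{d+1}$. This proves \eqref{eq:local}.

\medskip\noindent\textbf{Step 3: the error in one step.}
Fix $R_1=B+2L\Lambda+2$. By \eqref{eq:wave}, \eqref{eq:local} and Proposition \ref{prop:kr}(ii),
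\[
\|\Psi_h\bar u(t)-\bar u(t+h)\|_{L^1(B_{2R_1h}(x_0))}\le Ch^{d+1}\qquad\text{for every }x_0\in\Sigma_t.
\]
The $R_1h$-neighbourhood of $\Sigma_t$ is covered by $O(h^{1-d})$ such balls.

Now let $x$ lie outside this neighbourhood. On $B_{(L\Lambda+1)h}(x)$ the function $\bar u(t)$ equals $u(t)$ and is Lipschitz, with a constant independent of $h$. Extend it from this ball to a Lipschitz function on $\R^d$ with values in $I$ and the same constant. Lemma \ref{lem:exact} and Proposition \ref{prop:kr}(ii) show that $\Psi_h\bar u(t)=u(t+h)$ on $B_h(x)$. Since $|\sigma|\le L\Lambda$, we also have $u(t+h)=\bar u(t+h)$ there.

Altogether $\|\Psi_h\bar u(t)-\bar u(t+h)\|_{L^1(\T^d)}\le Ch^2$. As $\Psi_h$ is non-expansive in $L^1(\T^d)$,
\[
\|\Psi_h^n\bar u(0)-\bar u(nh)\|_{L^1(\T^d)}\le Cnh^2\le CTh.
\]
The theorem follows from this and \eqref{eq:ubar}.\qed

\appendix
\section{Proofs of the statements in Section \ref{sec:kruzkov}}

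\begin{proof}[Proof of Proposition \ref{prop:upper}]
We follow Kuznetsov's method \cite{Ku}. Divide each interval $[mh,(m+1)h]$ into consecutive pieces of lengths $|c_i|h/\Lambda$, $i=1,\dots,r$. On the $i$-th piece put $a_{j_i}=\Lambda\sgn c_i$, and $a_j=0$ for $j\ne j_i$. Let $w$ solve
\[
\partial_\tau w+\sum_ja_j(\tau)\,\partial_{x_j}f_j(w)=0,\qquad w(0)=u_0,
\]
and let $u(\tau)=S_\tau u_0$. Then $w(mh)=\Psi_h^mu_0$, and each $a_j-1$ has zero mean over every interval $[mh,(m+1)h]$.

Let $\rho_\e$ be a standard mollifier on $\R^d$ and let $q_j(w,u)=\sgn(w-u)(f_j(w)-f_j(u))$. Kru\v zkov's doubling of variables gives
\begin{gather*}
\frac d{d\tau}\iint\rho_\e(x-x')\,|w(\tau,x)-u(\tau,x')|\,dx\,dx'\le\sum_j(a_j(\tau)-1)\,G_j(\tau),\\
G_j(\tau)=\iint\partial_j\rho_\e(x-x')\,q_j\big(w(\tau,x),u(\tau,x')\big)\,dx\,dx',
\end{gather*}
with integrals over $\R^d\times\R^d$. Each $q_j$ is $L$-Lipschitz in both variables. By Proposition \ref{prop:kr}(i), $\Lip(G_j)\le C\,TV(u_0)/\e$. The integral of the right side over one step is therefore at most $Ch^2TV(u_0)/\e$.

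The double integral on the left differs from $\|w(\tau)-u(\tau)\|_{L^1}$ by at most $C\e\,TV(u_0)$. Hence
\[
\|w(t)-u(t)\|_{L^1}\le C\,TV(u_0)\,(\e+th/\e).
\]
Take $\e=\sqrt{th}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:hopf}]
Suppose first that $p$ is smooth. By vanishing viscosity, $V(t,x)=\int_x^\infty W(t,x')\,dx'$ is the viscosity solution of $V_t=p(-V_x)$. Its datum is the convex Lipschitz function
\[
V(0,x)=\int_0^1(X(v)-x)_+\,dv=\max_{0\le v\le1}\big(\Phi(v)-xv\big).
\]
For a convex Lipschitz datum, the viscosity solution is given by Hopf's formula \cite{BE}, which here reads
\[
V(t,x)=\max_{0\le v\le1}\big(\Phi(v)+tp(v)-xv\big).
\]
Thus $\Phi+p$ and the potential of $W(1,\cdot)$ have the same Legendre transform. This potential is concave, so it equals $\conc(\Phi+p)$.

A Lipschitz flux is a uniform limit of smooth fluxes with bounded Lipschitz constants. The corresponding solutions converge in $L^1$, by $BV$ compactness and uniqueness. By \eqref{eq:coarea} their potentials converge uniformly, and so do the envelopes.
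\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:exact}]
Let $z\in\R^d$ with $\sum_j|z_j|\le\Lambda h$. If $c$ is small, the map $x\mapsto(z_jf_j'(u_0(x)))_{j}$ has Lipschitz constant at most $1/2$. So the relation
\[
u^z\big(x+(z_jf_j'(u_0(x)))_j\big)=u_0(x)
\]
defines a function $u^z(x)$ which is Lipschitz in $(z,x)$. Let $z(t)$ be an affine path in this range of $z$. Then $u^{z(t)}$ is constant along the lines of velocity $(\dot z_jf_j'(u))_j$. It is therefore a Lipschitz solution, and hence the entropy solution, of $\partial_tu+\sum_j\dot z_j\partial_{x_j}f_j(u)=0$.

The operator $S_h$ follows the segment from $z=0$ to $z=(h,\dots,h)$. The operator $\Psi_h$ follows a polygonal path with the same ends. Both give $u^{(h,\dots,h)}$.
\end{proof}

\end{document}
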